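# Compact quotients of solvable symmetric spaces of signature (2,2): a proof by Stokes' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that exactly two non-flat, simply connected symmetric spaces of signature (2,2) with solvable transvection group have compact Clifford–Klein forms. The answer is the same for the transvection group and for the full isometry group. This is Maeta's theorem, with a correction in the nilpotent case that agrees with the work of Kath and Lyko. Every non-existence assertion follows from Stokes' theorem applied to one 3-form. The proof uses no classification of symmetric spaces, no structure theory of discrete subgroups and no computation of isometry groups.

## 1. Introduction

A *compact Clifford–Klein form* of $G/H$ is a compact quotient $\Gamma\backslash G/H$, where $\Gamma\subset G$ is a discrete subgroup acting freely and properly discontinuously. For a pseudo-Riemannian symmetric space we write $M=G_{\rm t}/H_{\rm t}=G_{\rm i}/H_{\rm i}$, where $G_{\rm t}$ is the transvection group and $G_{\rm i}$ is the full isometry group.

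Let $V=\mathbb R^2$ with $\langle u,v\rangle=u_1v_1-u_2v_2$, and let $\varepsilon=\pm1$. Take two copies $X(V)$ and $Y(V)$ of $V$. Define a Lie algebra $\mathfrak g_\varepsilon=\mathfrak h\oplus\mathfrak q$, with
$$\mathfrak h=Y(V),\qquad \mathfrak q=\mathbb RW\oplus X(V)\oplus\mathbb RZ,$$
by the nonzero brackets
$$[W,X(v)]=\varepsilon Y(v),\qquad [W,Y(v)]=X(v),\qquad [X(u),Y(v)]=\langle u,v\rangle Z. \tag{1}$$
Give $\mathfrak q$ the inner product whose nonzero pairings are $g(W,Z)=-1$ and $g(X(u),X(v))=\langle u,v\rangle$. Let $M_\varepsilon$ be the corresponding simply connected symmetric space. Its symmetric triple is the triple $(\mathfrak g_{\varepsilon I_{1,1},I_{1,1}},\sigma,g)$ of [M1], with $X(v)=v_1X_1+v_2X_2$ and $Y(v)=v_1Y_1-v_2Y_2$.

**Theorem.** *Let $M$ be a non-flat, simply connected pseudo-Riemannian symmetric space of signature $(2,2)$ with solvable transvection group. The following are equivalent.*

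- *(a) $M$ is isometric to $M_{+1}$ or $M_{-1}$.*
- *(b) $G_{\rm t}/H_{\rm t}$ has a compact Clifford–Klein form.*
- *(c) $G_{\rm i}/H_{\rm i}$ has a compact Clifford–Klein form.*
- *(d) Some closed pseudo-Riemannian manifold is locally isometric to $M$.*

An indecomposable four-dimensional space is not flat, so the Theorem covers every space in the main theorem of [M1].

### A necessary correction

Part (1) of Maeta's main theorem is (a)⇔(b). Part (2), as printed in the September 2020 preprint, says that (c) holds exactly for $M_{\pm1}$ and for two further spaces with nilpotent transvection group, given by the triples $(\mathfrak g_{\rm nil},\sigma,g_\pm)$.

**The assertion that these two nilpotent spaces satisfy (c) is false.** It already contradicts [KL, Theorem 1.1]. We prove every other assertion of Maeta's theorem and disprove this one. Section 7 locates the error.

### Previous proofs

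- Maeta [M1] starts from the Kath–Olbrich classification [KO1]. He develops properness criteria and "intermediate syndetic hulls", reduces the problem to matrix conditions, and checks these family by family. He then computes the isometry groups.
- Maeta [M2] gives a second proof of his classification by a cohomological method.
- Kath and Lyko [KL] prove (a)⇔(c) for all indecomposable non-semisimple spaces of signature (2,2), including non-solvable ones that we do not treat. They rely on Maeta for the solvable non-nilpotent spaces. For the nilpotent spaces the isometry group is not solvable, and they record that the problem had remained open. They settle the remaining cases using explicit isometry groups, syndetic hulls and the subgroup theory of $\mathrm{PSL}(2,\mathbb R)$.
- Hanounah [H] proves a completeness theorem for closed manifolds modelled on the non-nilpotent indecomposable spaces with transvections as transition maps. Together with the results above, it gives (d)⇒(a) for those spaces.

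The existing route to (a)⇔(b)⇔(c) therefore combines the classification, one of Maeta's arguments, the computation of the isometry groups, and a separate argument for the nilpotent spaces.

### What is new

We replace all of this by two elementary lemmas. Lemma 1 writes the curvature tensor in terms of three numbers $c_+,c_-,a$. Lemma 2, an application of Stokes' theorem, forces $c_+=c_-=0$ on a closed manifold. Only the sign of $a$ then remains.

The non-existence argument takes place on the closed manifold and never mentions a group of deck transformations. It therefore treats transvections and general isometries together, and it treats nilpotent and non-nilpotent spaces together.

It also does not use geodesic completeness. To my knowledge, the resulting failure of (d) for the nilpotent spaces is new. Section 8 gives a by-product on parallel Weyl tensors.

The idea of excluding compact forms by showing that a volume form is exact is not new. It underlies the cohomological obstructions of Benoist–Labourie [BL] and Morita [Mo]; compare [M2], which I know only from its abstract. Those obstructions are formulated for a given pair $(G,H)$, whereas our 3-form comes directly from the Levi-Civita connection. Related four-dimensional non-compactness arguments appear in [DR, §7] and [D, §9]. The construction in Section 6 is a uniform version of Maeta's; see also [KO2].

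## 2. Conventions and standard facts

We write $R(u,v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ and $R(u,v,w,z)=g(R(u,v)w,z)$. We identify vectors with covectors through $g$, so $u\wedge v$ is the 2-form
$$(u\wedge v)(w,z)=g(u,w)g(v,z)-g(u,z)g(v,w).$$
A *null plane* is a 2-plane on which $g$ vanishes identically. A *null frame* is a basis $(e_1,e_2,f_1,f_2)$ with
$$g(e_i,e_j)=g(f_i,f_j)=0,\qquad g(e_i,f_j)=\delta_{ij}.$$

Besides the theorems of Lie, Engel and Stokes, we use two basic facts about simply connected symmetric spaces; see [CP, Ch. I] and [O, Ch. 8].

**(F1)** The transvection algebra is $\mathfrak g=\mathfrak h\oplus\mathfrak q$, where $\mathfrak q=T_oM$ and $\mathfrak h=[\mathfrak q,\mathfrak q]$ acts on $\mathfrak q$ by skew-adjoint maps. The curvature tensor is parallel, and $R(u,v)=-\operatorname{ad}[u,v]|_{\mathfrak q}$. If $G$ is the simply connected group of $\mathfrak g$ and $H$ is the connected subgroup of $\mathfrak h$, then $M=G/H$ and $G$ acts through $G_{\rm t}$.

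**(F2)** The data $(T_oM,g,R)$ determine $M$ up to isometry and its symmetric triple up to isomorphism.

The implications (b)⇒(c)⇒(d) are immediate. We prove (d)⇒(a) in Sections 3–5 and (a)⇒(b) in Section 6.

## 3. The curvature tensor

**Lemma 1.** *Let $M$ be as in the Theorem. There are a null frame of $T_oM$ and real numbers $c_+,c_-,a$ such that*
$$R=c_+\,\omega_+\otimes\omega_++c_-\,\omega_-\otimes\omega_-+a\,(\omega_+\otimes\omega_-+\omega_-\otimes\omega_+), \tag{2}$$
*where $\omega_+=f_1\wedge f_2$ and $\omega_-=f_1\wedge e_2$.*

*Proof.* Since $\mathfrak g$ is solvable and $\mathfrak h\subset[\mathfrak g,\mathfrak g]$, Lie's theorem shows that $\mathfrak h$ acts on $\mathfrak q$ by nilpotent maps. The invariant subspace $[\mathfrak h,\mathfrak q]$ is nonzero because $M$ is not flat. By Engel's theorem it contains a vector $f_1\ne0$ killed by $\mathfrak h$. Skew-adjointness gives $f_1\perp[\mathfrak h,\mathfrak q]$, so $f_1$ is null. Complete it to a null frame.

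Let $A=R(u,v)$. This map is skew-adjoint and nilpotent, and $Af_1=0$. Thus $Ae_2$ is orthogonal to $f_1$ and to $e_2$, and
$$Ae_2=g(Ae_2,f_2)\,e_2+g(Ae_2,e_1)\,f_1 .$$
So $g(Ae_2,f_2)$ is an eigenvalue of $A$ on the invariant plane $\operatorname{span}(e_2,f_1)$, and it must be zero.

Among the six pairs of frame vectors, the 2-form $R(u,v,\cdot,\cdot)=g(A\,\cdot,\cdot)$ can therefore be nonzero only on $(e_1,e_2)$ and $(e_1,f_2)$. Hence it is a linear combination of $\omega_+$ and $\omega_-$. The symmetry $R(u,v,w,z)=R(w,z,u,v)$ now gives (2). ∎

We record three facts about this normal form.

**(i) The forms $\omega_\pm$ lie in opposite eigenspaces of the Hodge star.** Use the volume form $\mathrm{vol}=e_1\wedge e_2\wedge f_1\wedge f_2$, and let $\phi$ be one of the six basic wedge products of frame vectors. Both $\phi\wedge\omega_+$ and $g(\phi,\omega_+)\,\mathrm{vol}$ equal $\mathrm{vol}$ if $\phi=e_1\wedge e_2$, and both vanish otherwise. Hence $*\omega_+=\omega_+$. Exchanging $e_2$ and $f_2$ gives a null frame of the opposite orientation and exchanges $\omega_+$ with $\omega_-$. Hence $*\omega_-=-\omega_-$.

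**(ii) If $P$ is a null plane complementary to $\ker\omega_+=\operatorname{span}(f_1,f_2)$, then**
$$R(u,v,u,v)=c_+\,\omega_+(u,v)^2\qquad(u,v\in P). \tag{3}$$
Indeed, $P$ contains a nonzero vector $w=xe_2+yf_2+zf_1$ of the hyperplane $f_1^\perp$. We have $x\neq0$ because $w\notin\ker\omega_+$, and $xy=0$ because $w$ is null. So $w\in\operatorname{span}(e_2,f_1)=\ker\omega_-$. Therefore $\omega_-$ vanishes on $P$, and (2) gives (3).

**(iii) The space $M_\varepsilon$ has $c_+=c_-=0$ and $a=\varepsilon$.** By (1) and (F1),
$$R(W,X(u),W,X(v))=g\big([W,[W,X(u)]],X(v)\big)=\varepsilon\langle u,v\rangle .$$
Up to the symmetries of $R$ there are no other nonzero components, since $Z$ is central and $X(V)$ is abelian. Fix null vectors $p,q\in V$ with $\langle p,q\rangle=1$. The claim then holds in the null frame $(W,X(p),-Z,X(q))$.

## 4. The Stokes argument

**Lemma 2.** *Let $Q$ be a closed manifold of signature $(2,2)$. Suppose that $Q$ has a parallel 2-form $\omega$ whose kernel $K$ is a field of null planes. Then at some point there is a null plane $P$, complementary to $K$, with $R(u,v,u,v)=0$ for all $u,v\in P$.*

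*Proof.* **A null complement.** Choose any smooth complement $P_0$ of $K$ in $TQ$. Since $K^\perp=K$, there is a unique bundle map $k:P_0\to K$ with $g(ku,v)=g(u,v)$ for all $u,v\in P_0$. Then
$$P=\{u-\tfrac12ku: u\in P_0\}$$
is a smooth field of null planes complementary to $K$.

**Two global forms.** Take a local frame $e_1,e_2$ of $P$ with $\omega(e_1,e_2)=1$, and put
$$\eta=g(\nabla e_1,e_2),\qquad \psi=e_1\wedge e_2 .$$
Because $P$ is null, the 1-form $g(\nabla u,v)$ is alternating and $C^\infty$-bilinear in sections $u,v$ of $P$. Any two frames as above differ by a matrix of determinant one. So $\eta$ and $\psi$ do not depend on the frame, and they are globally defined on $Q$.

**Their derivatives.** Complete $e_1,e_2$ to a null frame with $f_1,f_2\in K$. Differentiating $g(e_i,e_j)=0$ and $\omega(e_1,e_2)=1$ gives local 1-forms $\alpha,\beta,\gamma$ with
$$\nabla e_1=\alpha\,e_1+\beta\,e_2+\eta\,f_2,\qquad \nabla e_2=\gamma\,e_1-\alpha\,e_2-\eta\,f_1. \tag{4}$$

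First, (4) gives $\nabla_u\psi=\eta(u)\,(f_1\wedge e_1+f_2\wedge e_2)$. Hence $d\psi=\eta\wedge(f_1\wedge e_1+f_2\wedge e_2)$, and
$$\eta\wedge d\psi=0 .$$

Second, (4) shows that $g(\nabla_ue_1,\nabla_ve_2)=-\alpha(u)\eta(v)-\eta(u)\alpha(v)$ is symmetric in $u$ and $v$. Hence
$$d\eta(u,v)=R(u,v,e_1,e_2)+g(\nabla_ve_1,\nabla_ue_2)-g(\nabla_ue_1,\nabla_ve_2)=R(u,v,e_1,e_2).$$

**Integration.** The form $\psi$ has kernel $P$, and $\psi(f_1,f_2)=1$. So for every 2-form $\phi$, the value of $\phi\wedge\psi$ on $(e_1,e_2,f_1,f_2)$ is $\phi(e_1,e_2)$. In particular $\omega\wedge\psi$ is a volume form on $Q$, and
$$\boxed{\,d(\eta\wedge\psi)=d\eta\wedge\psi=R(e_1,e_2,e_1,e_2)\;\omega\wedge\psi .\,}$$
By Stokes' theorem, the function $R(e_1,e_2,e_1,e_2)$ has integral zero on each component of $Q$. It therefore vanishes somewhere. ∎

## 5. Non-existence: (d) implies (a)

Let $Q$ be closed and locally isometric to $M$. After passing to a component of the orientation cover, we may assume that $Q$ is connected and orientable. Its curvature tensor is parallel. Fix $x\in Q$ and a null frame at $x$ in which (2) holds, and orient $Q$ by this frame.

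Suppose $c_+\ne0$. Let $\Lambda^+$ denote the $(+1)$-eigenspace of the Hodge star on 2-forms. By (i), the component of $R_x$ in $\Lambda^+\otimes\Lambda^+$ is $c_+\,\omega_+\otimes\omega_+$. Parallel transport around a loop at $x$ preserves $R_x$ and the Hodge star, so it preserves this component. It therefore sends $\omega_+$ to $\pm\omega_+$.

Thus, on a connected cover of degree at most two, $\omega_+$ extends to a parallel 2-form $\omega$. Transporting the frame along paths shows that at every point (2) holds in some null frame with $\omega_+=\omega$. By (3),
$$R(u,v,u,v)=c_+\,\omega(u,v)^2\ne0$$
for every basis $u,v$ of every null plane complementary to $\ker\omega$. This contradicts Lemma 2.

Hence $c_+=0$. Exchanging $e_2$ and $f_2$ gives $c_-=0$ in the same way.

Since $M$ is not flat, $a\ne0$. Replacing $(e_1,f_1)$ by $(|a|^{-1/2}e_1,\,|a|^{1/2}f_1)$ changes $a$ to its sign $\varepsilon$. By (iii) and (F2), $M$ is isometric to $M_\varepsilon$. ∎

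## 6. Existence: (a) implies (b)

By (F1), $M_\varepsilon=G/H$, where $G=\exp(\mathbb RW)\ltimes N$ and $H=\exp Y(V)$. Here $N$ is the Heisenberg group with Lie algebra $X(V)\oplus Y(V)\oplus\mathbb RZ$.

With $p,q$ as in (iii), define $B:V\to V$ by $Bp=q$ and $Bq=\varepsilon p$. Then $B$ is self-adjoint and traceless, and $B^2=\varepsilon I$. Put $U(v)=X(v)+Y(Bv)$. By (1),
$$[U(u),U(v)]=\big(\langle u,Bv\rangle-\langle v,Bu\rangle\big)Z=0,\qquad [W,U(v)]=U(Bv).$$
So $G$ has the closed subgroup
$$L=\exp(\mathbb RW)\exp\big(U(V)\oplus\mathbb RZ\big)\;\cong\;(\mathbb R\ltimes_{e^{tB}}V)\times\mathbb R .$$
In $N$ we have
$$\exp\big(U(v)+zZ\big)\exp Y(w)=\exp\Big(X(v)+Y(Bv+w)+\big(z+\tfrac12\langle v,w\rangle\big)Z\Big).$$
This formula shows that multiplication $L\times H\to G$ is a diffeomorphism. Hence $M_\varepsilon$ is $L$-equivariantly diffeomorphic to $L$, and it suffices to find a cocompact lattice in $L$.

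Choose $T>0$ and a lattice $\Delta\subset V$ with $e^{TB}\Delta=\Delta$ as follows.

- If $\varepsilon=-1$, take $T=2\pi$. Then $e^{TB}=I$, and any lattice will do.
- If $\varepsilon=1$, take $T$ with $2\cosh T=3$. Then $S=e^{TB}$ satisfies $S+S^{-1}=3I$. Take $\Delta=\mathbb Zp+\mathbb ZSp$, which is a lattice because $Sp=(\cosh T)p+(\sinh T)q$.

Then $\Gamma=(T\mathbb Z\ltimes\Delta)\times\mathbb Z$ is a cocompact lattice in $L$. It acts on $M_\varepsilon$ freely, properly discontinuously and cocompactly, by elements of $G_{\rm t}$. This completes the proof of the Theorem. ∎

## 7. The nilpotent spaces

The algebra $\mathfrak g_{\rm nil}$ of [M1] is five-dimensional and nilpotent. It has elements $A_1,A_2\in\mathfrak q$ with $[[A_1,A_2],A_1]\ne0$, so its two symmetric spaces are not flat. They are not isometric to $M_{\pm1}$, whose transvection algebras are six-dimensional. By the Theorem, they satisfy none of (b), (c), (d).

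The construction in [M1, §6.1.2] asserts that there is a lattice in a group with Lie algebra $\mathfrak l=\operatorname{span}(T_1,T_2,C_1,C_2)$. The definitions given there yield
$$[T_1,T_2]\equiv T_2 \pmod{\operatorname{span}(C_1,C_2)},\qquad [T_1,C_1]=-C_2,\qquad [T_1,C_2]=-C_1 .$$
Thus $\operatorname{tr}(\operatorname{ad}T_1|_{\mathfrak l})=1$. The group is not unimodular, so it has no lattice.

## 8. A by-product

This section is not needed for the Theorem. An *ECS manifold* is a pseudo-Riemannian manifold with parallel Weyl tensor $\mathcal W$ that is neither conformally flat nor locally symmetric. It has *rank two* when its Olszak distribution
$$\mathcal D=\{w:\ w\wedge\mathcal W(u,v,\cdot,\cdot)=0\text{ for all }u,v\}$$
is a field of null planes. Terek's survey [T, §1] lists the existence of compact four-dimensional examples of rank two as an open question.

**Corollary.** *There is no closed four-dimensional ECS manifold of rank two.*

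*Proof.* Suppose there is one, and take it connected. Its signature is $(2,2)$, since it has null planes. Let $f_1,f_2$ span $\mathcal D$ at a point. By the definition of $\mathcal D$, every form $\mathcal W(u,v,\cdot,\cdot)$ is a multiple of $f_1\wedge f_2$. Pair symmetry gives $\mathcal W=\pm\,\omega\otimes\omega$, where $\omega$ has kernel $\mathcal D$ and is unique up to sign. Since $\mathcal W$ is parallel, $\omega$ extends to a parallel form on a cover of degree at most two.

The tensor $R-\mathcal W$ is a Kulkarni–Nomizu product with $g$, so it vanishes when all four arguments lie in one null plane. Hence $R(u,v,u,v)=\pm\,\omega(u,v)^2\neq0$ for every basis $u,v$ of every null plane complementary to $\mathcal D$. This contradicts Lemma 2. ∎

## References

[BL] Y. Benoist and F. Labourie, *Sur les espaces homogènes modèles de variétés compactes*, Publ. Math. IHÉS 76 (1992), 99–109.

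[CP] M. Cahen and M. Parker, *Pseudo-Riemannian symmetric spaces*, Mem. Amer. Math. Soc. 24 (1980), no. 229.

[D] A. Derdzinski, *Noncompactness and maximum mobility of type III Ricci-flat self-dual neutral Walker four-manifolds*, arXiv:0905.1930.

[DR] A. Derdzinski and W. Roter, *Compact pseudo-Riemannian manifolds with parallel Weyl tensor*, arXiv:math/0702491.

[H] M. Hanounah, *On completeness of certain locally symmetric pseudo-Riemannian manifolds of signature (2,2)*, arXiv:2506.13924.

[KL] I. Kath and M. Lyko, *Pseudo-Riemannian symmetric spaces of signature (2,2)*, arXiv:2405.00501.

[KO1] I. Kath and M. Olbrich, *On the structure of pseudo-Riemannian symmetric spaces*, Transform. Groups 14 (2009), 847–885.

[KO2] I. Kath and M. Olbrich, *Compact quotients of Cahen–Wallach spaces*, arXiv:1501.01474.

[M1] K. Maeta, *Four-dimensional compact Clifford–Klein forms of pseudo-Riemannian symmetric spaces with signature (2,2)*, arXiv:2009.00233, version of September 2020.

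[M2] K. Maeta, *A cohomological approach to the existence problem of compact Clifford–Klein forms for indecomposable pseudo-Riemannian symmetric spaces*, J. Lie Theory 32 (2022), 737–749.

[Mo] Y. Morita, *Homogeneous spaces of nonreductive type locally modelling no compact manifold*, arXiv:1508.04862.

[O] B. O'Neill, *Semi-Riemannian Geometry with Applications to Relativity*, Academic Press, 1983.

[T] I. Terek, *Compact plane waves with parallel Weyl curvature*, arXiv:2407.07261.
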